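\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Ruzsa's problem on covering an interval\\ by residue classes with distinct moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(n)$ be the least value of $\sum 1/m$ over all systems of residue classes with distinct moduli $m\le n$ that cover $\{1,\dots,n\}$. Ruzsa asked in 1982 how $\mu(n)$ behaves for large $n$. It was known to lie asymptotically between $0.6509\ldots$ and $\log(5/2)=0.9162\ldots$

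We prove that $\mu(n)$ tends to $0.8938\ldots$, the logarithm of an explicit algebraic number.

We also show that all nearly optimal systems use essentially the same moduli. These fill four intervals, whose classes contain respectively one, two, three and four of the integers $1,\dots,n$.
\end{abstract}

\section{Introduction}

Finitely many residue classes can cover $\mathbb{Z}$ only if the reciprocals of their moduli have sum at least $1$. An interval can be covered more cheaply, because a well placed class modulo $m$ contains $\lceil n/m\rceil$ of the integers $1,\dots,n$. By a \emph{covering of $[1,n]$} we mean a set of moduli $\cM\subset\{1,\dots,n\}$, with one residue class for each $m\in\cM$, such that each of $1,\dots,n$ lies in at least one of the classes. Put
\[
\mu(n)=\min\sum_{m\in\cM}\frac1m\,,
\]
the minimum being taken over all coverings of $[1,n]$. Our results involve the union $T$ of four intervals
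\[
T_1\approx[0.7701,\,1],\quad T_2\approx[0.4963,\,0.7420],\quad T_3\approx[0.4249,\,0.4333],\quad T_4\approx[0.2700,\,\tfrac13].
\]
Their endpoints are algebraic numbers, defined exactly in \eqref{defT}.

\begin{thmintro}\label{thmA}
Let $\kappa=\int_T\mathrm{d}t/t=0.8938\ldots$ We have
\[
\kappa-O(1/n)\le\mu(n)\le\kappa+o(1)\qquad(n\to\infty).
\]
\end{thmintro}

\begin{thmintro}\label{thmB}
Let $\cT_n$ be the set of integers $m$ with $m/n\in T$. In any sequence of coverings of $[1,n]$ with $\sum_{m\in\cM}1/m\to\kappa$, all but $o(n)$ of the integers $1,\dots,n$ are covered exactly once, and the symmetric difference of $\cM$ and $\cT_n$ satisfies
\[
\sum_{m\in\cM\triangle\cT_n}\frac1m\longrightarrow0 .
\]
\end{thmintro}

The problem comes from the small sieve of Erd\H{o}s and Ruzsa \cite{ER}, which asks how much of an interval can be removed by moduli with a given sum of reciprocals. In \cite{Ru} Ruzsa treated the classes $0\bmod m$ with $m$ not necessarily prime, and he raised the question of $\mu(n)$, in which the classes are free. Every covering satisfies
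\begin{equation}\label{count}
\sum_{m\in\cM}\big(\lfloor n/m\rfloor+1\big)\ge n ,
\end{equation}
so $\mu(n)\ge1/2$. The best earlier bounds that we know of are those of \cite{Ru} and \cite{Wa}:
\begin{align}
\text{(Ruzsa, 1982)}\quad&:\quad \mu(n)\le\log\frac52+o(1)=0.9162\ldots+o(1),\\
\text{(Warlimont, 1991)}\quad&:\quad \mu(n)\ge\log\frac{2^53^6}{23^3}+o(1)=0.6509\ldots+o(1).\label{Warl}
\end{align}
Warlimont's constant is the best that can be deduced from \eqref{count}.

Inequality \eqref{count} ignores where the covered integers lie, and the cheapest classes tend to put their elements near the ends of the interval. We therefore count each integer with a weight $g$ that depends on its position, and we compare the sums of $g$ along arithmetic progressions with its integral. For the classes $0\bmod m$, weighted counting goes back to Schinzel and Szekeres \cite{SS}. Sums of a freely chosen function along such classes also appear in Daval's identities for the M\"obius function \cite{Da}. Here the class has to be optimised as well, and this is easy when $g$ is even and concave.

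Rescale the interval to $[-\frac12,\frac12]$. The progression with $k$ terms, step $t$ and centre $c$ consists of the points $c+(i-\frac{k+1}2)t$ with $1\le i\le k$. For a function $g$ on $[-\frac12,\frac12]$ we write
\[
G_k(t)=\sum_{i=1}^k g\Big(\big(i-\tfrac{k+1}2\big)t\Big)\qquad\text{for } t\in J_k=\{0<t\le1:\ (k-1)t\le1\}.
\]
We put $T_k=\emptyset$ for $k\ge5$. The next theorem gives matching solutions of a continuous linear program and of its dual.

\begin{thm}\label{thm1}
1) There is an even, positive, concave, piecewise affine function $g$ on $[-\frac12,\frac12]$ such that
\begin{equation}\label{balance}
\int_{-1/2}^{1/2}g(y)\dd y=\sum_{k=1}^4\int_{T_k}G_k(t)\dd t
\end{equation}
and such that, for all $k\ge1$ and $t\in J_k$,
\[
tG_k(t)>1\ \text{ if $t$ is interior to $T_k$},\qquad tG_k(t)<1\ \text{ if $t\notin T_k$},\qquad tG_k(t)\le0.995\ \text{ if $k\ge8$}.
\]
2) There are positive measures $\nu_k$ on $T_k\times\RR$, for $1\le k\le4$, such that the first marginal of $\nu_k$ is Lebesgue measure on $T_k$ and, for every bounded Borel function $\varphi$ on $\RR$,
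\begin{equation}\label{tiling}
\sum_{k=1}^4\int\sum_{i=1}^k\varphi\Big(c+\big(i-\tfrac{k+1}2\big)t\Big)\dd\nu_k(t,c)=\int_{-1/2}^{1/2}\varphi(y)\dd y .
\end{equation}
\end{thm}

Part 1) is proved in Section \ref{sec2} and gives the lower bound. Part 2) is proved in Section \ref{sec3}, and Section \ref{sec4} turns it into a covering. We use two results from the literature: a theorem of Wang and Wang on random variables with constant sum (Proposition \ref{WW}), and Kahn's form of the Frankl--R\"odl--Pippenger matching theorem (Proposition \ref{Kahn}). All the numerical checks can be made with a pocket calculator.

\section{From a concave weight to the lower bound}\label{sec2}

\subsection{The parameters}

For real numbers $\alpha,\beta,U,Q$ put
\[
P=\tfrac13-U-\tfrac54Q,\qquad S=\tfrac23+U+\tfrac32Q,\qquad D=\alpha^2-\tfrac14P^2 ,
\]
and consider the four quadratic polynomials
\begin{align*}
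f_1&=\tfrac12P\alpha+U\beta-\tfrac19+\tfrac{13}{24}Q-\tfrac{23}{32}Q^2, &
f_2&=2\beta^2-\tfrac12U^2-D,\\
f_3&=S(4\beta-2\alpha)-D, &
f_4&=\big(\tfrac13-Q\big)\big(6\beta-\tfrac12\alpha-\tfrac{13}{12}+\tfrac{23}8Q\big)-D .
\end{align*}

\begin{lem}\label{param}
The system $f_1=f_2=f_3=f_4=0$ has exactly one real solution $(\alpha,\beta,U,Q)$ whose coordinates are within $2\cdot10^{-6}$ of those of
\[
x_0=(0.6191324,\ 0.4291058,\ 0.0084224,\ 0.0633383).
\]
Its coordinates are algebraic numbers.
\end{lem}

\begin{proof}
Write $f=(f_1,\dots,f_4)$. We use the maximum norm on $\RR^4$ and the associated norm on matrices. Substitution gives $\|f(x_0)\|<10^{-7}$. Let
\[
J=\begin{pmatrix}
0.123&0.008&0.120&0.064\\
-1.238&1.716&-0.131&-0.154\\
-2.778&3.080&0.355&0.564\\
-1.373&1.620&-0.123&-0.741
\end{pmatrix},\quad
N=\begin{pmatrix}
3.59&1.90&-0.73&-0.64\\
2.87&1.84&-0.45&-0.48\\
5.12&-2.57&0.65&1.47\\
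-1.22&0.93&0.25&-1.46
\end{pmatrix}.
\]
Then $\|N\|<10$ and $\|\mathrm{Id}-NJ\|<0.04$, so $N$ is invertible. On the cube $\|x-x_0\|\le2\cdot10^{-6}$, each entry of the Jacobian matrix $f'(x)$ is within $10^{-3}$ of the corresponding entry of $J$. Hence $\|\mathrm{Id}-Nf'(x)\|<0.08$ there. The map $x\mapsto x-Nf(x)$ moves $x_0$ by less than $10^{-6}$, so it is a contraction of the cube into itself. Its fixed point is the required solution. The Jacobian is invertible at that point, which is therefore an isolated complex zero of a system with rational coefficients. Such a zero is algebraic.
\end{proof}

From now on $(\alpha,\beta,U,Q)$ is this solution. We put $p_1=\alpha-P/2$ and $p_2=\alpha+P/2$, and we define
\begin{equation}\label{defT}
T_1=[S,1],\qquad T_2=[p_1,p_2],\qquad T_3=\big[\beta-\tfrac U2,\,\beta+\tfrac U2\big],\qquad T_4=\big[\tfrac13-Q,\,\tfrac13\big].
\end{equation}
These intervals are disjoint, $T_k\subset J_k$, and
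\[
\kappa=\log\frac{(2\alpha+P)(2\beta+U)}{S\,(2\alpha-P)(2\beta-U)(1-3Q)}=0.8938\ldots
\]
We divide $[0,\frac12]$ at the points
\[
h_1=\tfrac16-\tfrac34Q,\qquad h_2=\tfrac16+\tfrac14Q,\qquad h_3=\tfrac12-\tfrac74Q .
\]
The following values are correct to within $10^{-5}$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
P&S&D&p_1&p_2&h_1&h_2&h_3\\\hline
0.24574&0.77010&0.36823&0.49626&0.74200&0.11916&0.18250&0.38916\\\hline
\end{array}
\]
The definitions of $P$ and $S$ give
\begin{equation}\label{mass}
|T_1|+|T_3|=2h_1,\qquad |T_4|=h_2-h_1,\qquad |T_2|+|T_3|+|T_4|=\tfrac12-h_2 ,
\end{equation}
and in particular $\sum_k k|T_k|=1$. Finally
\begin{equation}\label{moment}
\int_{T_2}\frac t2\dd t+\int_{T_3}t\dd t+\int_{T_4}\frac{3t}2\dd t=\int_{h_2}^{1/2}y\dd y .
\end{equation}
Indeed the left side is $\frac12P\alpha+U\beta+\frac12Q-\frac34Q^2$, the right side is $\frac19-\frac1{24}Q-\frac1{32}Q^2$, and their difference is $f_1$.

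\subsection{The weight and its sums along progressions}

\begin{proof}[Proof of part 1) of Theorem \ref{thm1}]
Put
\[
F=1/S=1.298\ldots,\qquad A=\alpha/D=1.681\ldots,\qquad B=1/D=2.715\ldots
\]
Since $f_3=0$, we also have $F=(4\beta-2\alpha)/D$. Let $g$ be the even continuous function which is affine on $[h_1,h_2]$ and satisfies
\[
g(y)=F\quad(0\le y\le h_1),\qquad g(y)=A-By\quad(h_2\le y\le\tfrac12).
\]
Then $g(h_2)=1.185\ldots$ and $g(\frac12)=0.323\ldots$ The slope on $[h_1,h_2]$ is about $-1.78$, which lies between $0$ and $-B$. So $g$ is positive and concave, and
\begin{equation}\label{major}
g(y)\le\min(F,\,A-B|y|),\qquad I:=\int_{-1/2}^{1/2}g(y)\dd y<0.947 .
\end{equation}

On the right of \eqref{balance}, the terms $g(0)$ of $G_1$ and $G_3$ contribute $2h_1F$, by \eqref{mass}. For $t\in T_4$ the point $t/2$ lies in $[h_1,h_2]$, and its mean is the midpoint of that interval. The terms $g(\pm t/2)$ of $G_4$ therefore contribute $2\int_{h_1}^{h_2}g$. All the other arguments have absolute value in $[h_2,\frac12]$, where $g$ is affine. By \eqref{mass} and \eqref{moment} they contribute $2\int_{h_2}^{1/2}g$. This proves \eqref{balance}.

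\emph{The cases $k\le4$.} For $k=1$ we have $tG_1(t)=t/S$, and the assertion is clear. For $k=2,3,4$ we use that $G_k(t)-1/t$ is strictly concave on $J_k$. We have
\[
tG_2(t)=\frac{\alpha^2-(t-\alpha)^2}{D}\quad(t\in T_2),\qquad tG_3(t)=\frac{2\beta^2-2(t-\beta)^2}{D}\quad(t\in T_3).
\]
By the definition of $D$ and by $f_2=0$, these expressions equal $1$ at both ends of $T_2$ and of $T_3$ respectively. This settles $k=2$ and $k=3$. Now let $q=\frac13-Q$. Then $q/2=\frac34h_1+\frac14h_2$, so
\[
G_4(q)=\tfrac32F+\tfrac12g(h_2)+2g\big(\tfrac32q\big)=\frac{6\beta-\frac12\alpha-\frac{13}{12}+\frac{23}8Q}{D}=\frac1q\,,
\]
by $f_4=0$. At the right end of $J_4$ we have $G_4(\frac13)\ge2g(h_2)+2g(\frac12)>3$. This settles $k=4$.

\emph{The cases $k=5,6,7$.} By \eqref{major},
\begin{align*}
G_5(t)&\le F+4A-6Bt<8.027-16.29\,t,\\
G_6(t)&\le 2F+4A-8Bt<9.326-21.72\,t,\\
G_7(t)&\le F+6A-12Bt<11.391-32.58\,t .
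\end{align*}
The first and third bounds are less than $1/t$ for all $t>0$, because $2\sqrt{16.29}>8.07$ and $2\sqrt{32.58}>11.41$. The second is less than $1/t$ on $J_6=(0,\frac15]$, because $21.72\,t+1/t$ decreases there to $9.344$.

\emph{The cases $k\ge8$.} Here $t\le\frac17$. Let $R=(k-1)t/2$ and $\rho=\frac12-R\ge0$. The trapezoidal rule underestimates the integral of a concave function, so
\[
tG_k(t)\le\int_{-R}^{R}g(y)\dd y+t\,g(R)\le I-2\rho\,g(\tfrac12)+t\big(g(\tfrac12)+B\rho\big).
\]
As $B/7<2g(\frac12)$, this is at most $I+g(\frac12)/7<0.995$.
\end{proof}

\subsection{An inequality for all coverings}

For $0<t\le1$ put
\[
G(t)=\max\{G_k(t):\ t\in J_k\},\qquad \Delta(t)=G(t)-1/t .
\]
Since the $T_k$ are disjoint, part 1) of Theorem \ref{thm1} shows that $G=G_k$ on $T_k$, that $\Delta\ge0$ on $T$, and that $\Delta<0$ outside $T$. By \eqref{balance}, $\int_T\Delta=I-\kappa$.

\begin{lem}\label{lower}
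Consider a covering of $[1,n]$ with set of moduli $\cM$, and let $d(j)$ be the number of its classes that contain $j$. Then, with an absolute implied constant,
\begin{equation}\label{master}
\sum_{m\in\cM}\frac1m\ \ge\ \kappa+\frac1n\sum_{m\in\cM\triangle\cT_n}\big|\Delta(m/n)\big|+\frac{g(\frac12)}n\sum_{j=1}^n\big(d(j)-1\big)-O\Big(\frac1n\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $y_j=(j-\frac{n+1}2)/n$. The midpoint rule overestimates the integral of a concave function, so $\sum_{j=1}^ng(y_j)\ge nI$.

The points $y_j$ with $j$ in a given class modulo $m$ form a progression with step $t=m/n$. If it has $k$ terms, then $t\in J_k$. Let $c$ be its centre. Since $g$ is even and concave, we have $g(c)\le g(0)$, and two terms $c\pm r$ satisfy
\[
g(c+r)+g(c-r)=g(r+c)+g(r-c)\le2g(r).
\]
The sum of $g$ along the progression is thus at most $G_k(t)\le G(t)$. Adding over the classes and using $g\ge g(\frac12)$, we get
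\[
nI+g(\tfrac12)\sum_{j=1}^n\big(d(j)-1\big)\le\sum_{j=1}^nd(j)g(y_j)\le\sum_{m\in\cM}\frac nm+\sum_{m\in\cM}\Delta(m/n).
\]
The moduli are distinct, so the last sum equals
\[
\sum_{m\in\cT_n}\Delta(m/n)-\sum_{m\in\cM\triangle\cT_n}\big|\Delta(m/n)\big| .
\]
The function $\Delta$ is Lipschitz on each $T_k$. Hence the sum over $\cT_n$ is $n(I-\kappa)+O(1)$, and \eqref{master} follows.
\end{proof}

\begin{rem}
The same argument with the constant weight $g=18/23$ gives Warlimont's bound \eqref{Warl}.
\end{rem}

\section{From progressions to Lebesgue measure}\label{sec3}

Given a measure $\nu_k$, we call \emph{intensity} of a term of the progression the image of $\nu_k$ under the map which sends $(t,c)$ to that term. Formula \eqref{tiling} says that the ten intensities add up to Lebesgue measure on $[-\frac12,\frac12]$. As \eqref{mass} suggests, the inner terms of the four-term progressions will fill $\pm[h_1,h_2]$. This is the tightest part of the construction, because their outer terms must stay inside the interval and must not pile up.

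\subsection{A table of shifts for the four-term progressions}

\begin{lem}\label{table}
There are piecewise affine functions $c_1,\dots,c_5$ on $[0,16)$ with the following properties.
\begin{enumerate}
\item The images of Lebesgue measure under the ten maps $v\mapsto v\pm c_i(v)$ add up to $5$ times Lebesgue measure on $[-8,24]$.
\item Its images under the ten maps $v\mapsto3v\pm c_i(v)$ add up to $5\omega(z)\dd z$, where $\omega$ vanishes outside $[0,52]$, $\omega\le1$ everywhere, and $\omega\le\frac13$ on $[16,24)\cup[48,\infty)$.
\item $\int\omega(z)\dd z=32$ and $\int z\,\omega(z)\dd z=32\cdot24$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le v<4$ take $(c_1,\dots,c_5)=(2v,2v,2v,0,0)$. On $[j,j+1)$, for $4\le j\le15$, take the constants in the table below. An exponent denotes a multiplicity.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|l|l|}\hline
j&c_1,\dots,c_5&j\pm c_i&3j\pm c_i\\\hline
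4&8,8,6,6,0&(-4)^2,(-2)^2,4^2,10^2,12^2&4^2,6^2,12^2,18^2,20^2\\
5&8,8,6,6,0&(-3)^2,(-1)^2,5^2,11^2,13^2&7^2,9^2,15^2,21^2,23^2\\
6&14^5&(-8)^5,20^5&4^5,32^5\\
7&14^5&(-7)^5,21^5&7^5,35^5\\
8&14^5&(-6)^5,22^5&10^5,38^5\\
9&14^5&(-5)^5,23^5&13^5,41^5\\
10&6,6,4,2,2&4^2,6,8^2,12^2,14,16^2&24^2,26,28^2,32^2,34,36^2\\
11&6,6,4,3,2&5^2,7,8,9,13,14,15,17^2&27^2,29,30,31,35,36,37,39^2\\
12&6,6,6,4,1&6^3,8,11,13,16,18^3&30^3,32,35,37,40,42^3\\
13&6,6,6,4,4&7^3,9^2,17^2,19^3&33^3,35^2,43^2,45^3\\
14&5,4,4,2,0&9,10^2,12,14^2,16,18^2,19&37,38^2,40,42^2,44,46^2,47\\
15&4,2,1,0,0&11,13,14,15^4,16,17,19&41,43,44,45^4,46,47,49\\\hline
\end{array}
\]

1. The range $0\le v<4$ gives the maps $v$ (four times), $-v$ (three times) and $3v$ (three times). They produce density $3$ on $[-4,0)$, density $5$ on $[0,4)$ and density $1$ on $[4,12)$. Each entry $z$ of the third column adds $1$ on $[z,z+1)$. In that column each of $-8,\dots,-5$ occurs five times, each of $-4,\dots,-1$ twice, each of $4,\dots,11$ four times, and each of $12,\dots,23$ five times. The total is $5$ throughout $[-8,24)$.

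2. The range $0\le v<4$ gives the maps $3v$ (four times), $v$ (three times) and $5v$ (three times). They contribute to $15\omega$ the value $74/5$ on $[0,4)$, the value $29/5$ on $[4,12)$ and the value $9/5$ on $[12,20)$. Each entry $z$ of the fourth column adds $1$ to $15\omega$ on $[z,z+3)$. The total of these additions on each unit interval $[z,z+1)$ is as follows.
\[
\begin{array}{|l|*{16}{r}|}\hline
z=4,\dots,19&7&7&9&9&9&9&7&7&7&7&7&7&2&2&2&2\\
z=20,\dots,35&4&4&4&4&4&4&3&3&5&5&7&6&13&12&12&13\\
z=36,\dots,51&13&15&13&12&11&10&13&14&10&12&12&12&5&3&1&1\\\hline
\end{array}
\]
So $15\omega\le15$ everywhere, and $15\omega\le5$ on $[16,24)\cup[48,\infty)$.

3. The total mass is $10\cdot16/5=32$. The shifts $\pm c_i$ cancel in the mean, which is therefore the mean of $3v$, namely $24$.
\end{proof}

\subsection{Pairs with prescribed sums}

The two-term progressions will fill what the others leave of $\pm[h_2,\frac12]$. For this we use the following result.

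\begin{prop}[Wang, Wang]\label{WW}
For $i=1,2,3$, consider a probability distribution with mean $e_i$ and with a non-increasing density on its support $[a_i,b_i]$. Let $\ell=\max_i(b_i-a_i)$ and suppose that
\[
a_1+a_2+a_3+\ell\ \le\ e_1+e_2+e_3\ \le\ b_1+b_2+b_3-\ell .
\]
Then there are random variables $X_1,X_2,X_3$ with these distributions such that $X_1+X_2+X_3=e_1+e_2+e_3$ almost surely.
\end{prop}

\begin{proof}
This is the case of three variables in the characterisation of jointly mixable distributions with monotone densities \cite{WW}.
\end{proof}

\begin{lem}\label{pairs}
Let $\theta:[h_2,\frac12]\to[0,1]$ be measurable and equal to $1$ on $[h_2,h_3]$. Suppose that
\begin{equation}\label{hyp}
\int\theta(r)\dd r=P,\qquad\int r\,\theta(r)\dd r=\frac{P\alpha}2,\qquad\Gamma:=\int_{h_3}^{1/2}\frac{\theta(r)}{p_2-h_2-r}\dd r<\frac12 .
\end{equation}
Then there is a symmetric positive measure on the pairs $(r,r')$ whose two marginals are $\theta(r)\dd r$ and whose image under $(r,r')\mapsto r+r'$ is Lebesgue measure on $T_2$.
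\end{lem}

\begin{proof}
The numerical values give
\begin{equation}\label{ineqs}
p_2-h_2>\tfrac12,\qquad 2h_2<p_1<h_2+h_3,\qquad p_2<2h_3,\qquad h_3-h_2<P .
\end{equation}
We first match the points of $[h_3,\frac12]$. Distribute $r$ on that interval according to $\theta(r)\dd r$. Given $r$, take $r'$ uniform on $[h_2,p_2-r]$, which is contained in $[h_2,h_3]$. Then $r+r'$ is uniform on $[h_2+r,p_2]$, which is contained in $T_2$. Let $\pi_1$ be the sum of this measure and of its image under $(r,r')\mapsto(r',r)$.

Each marginal of $\pi_1$ has density $\theta$ on $[h_3,\frac12]$ and density $\gamma_1$ on $[h_2,h_3]$, and the sum $r+r'$ has density $2\gamma_2$ on $T_2$, where
\[
\gamma_1(y)=\int_{h_3}^{1/2}\frac{\mathbf 1_{r\le p_2-y}\ \theta(r)}{p_2-h_2-r}\dd r,\qquad
\gamma_2(t)=\int_{h_3}^{1/2}\frac{\mathbf 1_{r\le t-h_2}\ \theta(r)}{p_2-h_2-r}\dd r .
\]
The function $\gamma_1$ is non-increasing, $\gamma_2$ is non-decreasing, and both are at most $\Gamma<\frac12$. We are left with the positive non-decreasing density $1-\gamma_1$ on $[h_2,h_3]$ for $r$ and for $r'$, and with the positive non-increasing density $1-2\gamma_2$ on $T_2$ for the sum $t$.

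Lebesgue measure on $T_2$ has mass $P$ and first moment $P\alpha$. By \eqref{hyp} and the symmetry of $\pi_1$, the two remaining densities have the same mass $M>0$, and the mean of the second is twice the mean of the first. Divide them by $M$ and apply Proposition \ref{WW} to $-r$, $-r'$ and $t$. All three densities are non-increasing, the means add up to $0$, and $\ell=P$. The hypothesis reads $p_2-2h_3\le0\le p_1-2h_2$, which holds by \eqref{ineqs}. We obtain a coupling with $r+r'=t$. Symmetrise it in $(r,r')$, multiply it by $M$ and add $\pi_1$. This is the required measure.
\end{proof}

\subsection{Assembling the four families}

\begin{proof}[Proof of part 2) of Theorem \ref{thm1}]
Put $\lambda=Q/32$, so that
\[
h_1=\tfrac16-24\lambda,\qquad h_2=\tfrac16+8\lambda,\qquad h_3=\tfrac12-56\lambda .
\]
Every $\nu_k$ will be invariant under $c\mapsto-c$. The intensities of the terms to the left of the centre are then the mirror images of those to the right, so we only follow the latter and the centre itself.

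\emph{Four terms.} Write $t=\frac13-2\lambda v$ with $0\le v<16$. Given $t$, let $c$ take each of the ten values $\pm\lambda c_i(v)$ of Lemma \ref{table} with probability $\frac1{10}$. Each choice carries the measure $\frac15\lambda\dd v$, and
\[
c+\tfrac12t=\tfrac16-\lambda\big(v\mp c_i(v)\big),\qquad c+\tfrac32t=\tfrac12-\lambda\big(3v\mp c_i(v)\big).
\]
By Lemma \ref{table}, the intensity of $c+\frac12t$ is Lebesgue measure on $[h_1,h_2]$. The intensity of $c+\frac32t$ has density $\omega(z)$ at the point $\frac12-\lambda z$.

\emph{Three terms.} Take $c$ independent of $t$ and uniform on the set $14.5\lambda\le|c|\le17.5\lambda$. This set lies in $[-h_1,h_1]$, and the intensity of $c$ has density $U/(6\lambda)<1$ on it. For $t\in T_3$ we have $33.5<(\frac12-t)/\lambda<38$. So $c+t=\frac12-\lambda z$, with $z\in(16,24)$ if $c>0$ and $z\in(48,56)$ if $c<0$. Each sign has probability $\frac12$, and hence the intensity of $c+t$ has density at most $\frac12$. On the same set $\omega\le\frac13$. The last terms of the three-term and four-term progressions thus have a total intensity which is carried by $[h_3,\frac12]$ and has density at most $1$.

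\emph{One term.} Subtract the intensity of the centres of the three-term progressions from Lebesgue measure on $[-h_1,h_1]$. The difference is an even positive measure, of mass $|T_1|$ by \eqref{mass}. Take $c$ independent of $t$, with distribution proportional to this measure.

\emph{Two terms.} It remains to fill $\pm[h_2,\frac12]$. The density $\theta$ still missing on $[h_2,\frac12]$ takes values in $[0,1]$ and equals $1$ on $[h_2,h_3]$. Since $c$ has mean zero under $\nu_3$ and $\nu_4$, the first two conditions of \eqref{hyp} follow from \eqref{mass} and \eqref{moment}. For the third, we have
\[
p_2-h_2-\tfrac12>0.0594>30\lambda\qquad\text{and}\qquad\theta(\tfrac12-\lambda z)\le1-\omega(z).
\]
Jensen's inequality and property 3 of Lemma \ref{table} give
\[
\Gamma\le\int_0^{56}\frac{1-\omega(z)}{30+z}\dd z\le\log\frac{86}{30}-\frac{32}{30+24}<0.47 .
\]
So Lemma \ref{pairs} applies. Let $\nu_2$ be the image of its measure under $t=r+r'$, $c=(r-r')/2$. The two terms of the progression are $r$ and $-r'$, and they supply exactly the missing intensity. This proves \eqref{tiling}.
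\end{proof}

\section{From measures to congruences}\label{sec4}

\begin{prop}[Kahn]\label{Kahn}
Fix an integer $r$. For each $n$, let $\mathcal H_n$ be a finite hypergraph whose edges have at most $r$ vertices and carry non-negative weights, of total $W_n\to\infty$. Suppose that the edges through any one vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight $o(1)$, uniformly. Then $\mathcal H_n$ contains at least $(1-o(1))W_n$ pairwise disjoint edges.
\end{prop}

\begin{proof}
This is the version for fractional matchings of the theorem of Frankl, R\"odl and Pippenger; see \cite{Ka}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The lower bound follows from Lemma \ref{lower}. For the upper bound, let $n$ be large and $L=\lfloor\sqrt n\rfloor$. We build a hypergraph whose vertices are the integers $1,\dots,n+L+4$ together with one symbol $m^*$ for each modulus $m\le n$.

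For $1\le k\le4$, distribute $(t,c)$ according to the measure $n\nu_k$, and choose $\xi$ independently and uniformly in $\{1,\dots,L\}$. Put
\[
m=\lceil nt\rceil,\qquad b=\Big\lceil n\big(c-\tfrac{k-1}2t+\tfrac12\big)\Big\rceil+\xi ,
\]
and form the edge
\[
\{m^*,\ b,\ b+m,\ \dots,\ b+(k-1)m\}.
\]
The weight of an edge is the measure of the set of choices that produce it, and we keep only the edges of positive weight. The total weight is $n|T|$. For large $n$ the modulus $m$ determines $k$.

The edges through $m^*$ have total weight at most $1$, because $\lceil nt\rceil=m$ confines $t$ to an interval of length $1/n$. Because of $\xi$, each single edge has weight at most $1/L$. Two distinct vertices lie in at most $10$ edges, since an edge is determined by $k$ and by the places of the two vertices in it. These edges have total weight at most $10/L$.

Now fix an integer vertex $x$. A term $y$ of the real progression gives the vertex $x_y+\xi$, where $x_y$ is an integer that does not depend on $\xi$ and satisfies $0\le x_y-n(y+\frac12)<4$. This vertex equals $x$ for at most one value of $\xi$, and only if
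\[
x-L-4<n(y+\tfrac12)\le x-1 .
\]
By \eqref{tiling}, the edges through $x$ have total weight at most $(L+3)/L$.

Multiply all the weights by $L/(L+3)$ and apply Proposition \ref{Kahn} with $r=5$. We obtain at least $n|T|-o(n)$ disjoint edges. Their moduli are distinct, and only $n|T_k|+O(1)$ moduli are available for each $k$. So, for each $k$, there are $n|T_k|+o(n)$ edges with $k$ integer vertices. As $\sum_kk|T_k|=1$, the edges contain $n+o(n)$ distinct integers, all of them in $[1,n+L+4]$. The corresponding classes $b\bmod m$ therefore cover all but $o(n)$ of the integers $1,\dots,n$, and
\[
\sum\frac1m\le\int_T\frac{\mathrm{d}t}t+O\Big(\frac1n\Big)=\kappa+O\Big(\frac1n\Big).
\]
No modulus between $0.35n$ and $0.4n$ has been used. Cover each of the $o(n)$ remaining integers by a class with its own modulus from that range. This adds $o(1)$ to the sum, so $\mu(n)\le\kappa+o(1)$.
\end{proof}

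\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{master} we have
\[
\sum_{j=1}^n\big(d(j)-1\big)=o(n)\qquad\text{and}\qquad\frac1n\sum_{m\in\cM\triangle\cT_n}\big|\Delta(m/n)\big|=o(1).
\]
The first relation shows that all but $o(n)$ integers are covered exactly once.

Fix a small $\varepsilon>0$. For $k\le7$ the function $tG_k(t)$ extends continuously to the closure of $J_k$, with value $0$ at $t=0$. For $k\ge8$ it is at most $0.995$. By part 1) of Theorem \ref{thm1} and compactness, there is $\delta>0$ such that $t|\Delta(t)|\ge\delta$ whenever $t\in(0,1]$ is at distance at least $\varepsilon$ from the eight endpoints of the $T_k$. If $m/n$ is such a point, then $1/m\le|\Delta(m/n)|/(\delta n)$. By the second relation, these moduli contribute $o(1)$ to $\sum_{m\in\cM\triangle\cT_n}1/m$. The other moduli contribute $O(\varepsilon+1/n)$. Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof.
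\end{proof}

\end{document}
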